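\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\dist}{dist}

\title[Existence for the two-phase Stefan problem]{Existence for the two-phase Stefan problem with supercooling and superheating in general dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the classical two-phase Stefan problem has global weak solutions in every dimension $d\ge2$, with no sign condition on the temperature and with no surface tension or kinetic undercooling. We require the initial supercooling and superheating to be smaller than the latent heat, and this threshold is sharp. Our solutions have no mushy region, and their temperature is continuous and vanishes on the interface. They are unique if and only if the data contain no supercooling or superheating. For a bounded body of supercooled water in cold ice, or a cold crystal in an infinite supercooled melt, we obtain solutions that freeze without nucleation and without jumps.

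The proof separates the metastable material from the stable material by a mushy gap, and then closes the gap by a Baire category argument. The main ingredient is a perturbation that makes a front shed droplets with a prescribed lifetime, while respecting the latent heat constraint at every point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Our goal is a global existence theorem for the classical two-phase Stefan problem in dimensions $d\ge2$, with no sign condition on the temperature of either phase.

\medskip

Let $\theta$ be the temperature, and let $\chi$ be $1$ in water and $0$ in ice. With all physical constants set to one, the problem reads
\begin{equation}\label{St}
(\theta+\chi)_t-\Delta\theta=0\ \hbox{ in }\R^d\times(0,\infty),\qquad \theta=0\ \hbox{ on }\partial\{\chi=1\}.
\end{equation}
Thus $\theta$ solves the heat equation in each phase, the interface is at the melting temperature, and its velocity is the jump of the heat flux. Water with $\theta<0$ is \emph{supercooled} and ice with $\theta>0$ is \emph{superheated}. We call both states \emph{metastable}.

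\medskip

Without metastable states, the sign of $\theta$ determines the phase. The problem then reduces to the enthalpy equation \eqref{enthalpy}, which is well posed \cite{Fri68} and has a continuous temperature \cite{CE83,DiB82}. That equation cannot describe a metastable state: it converts it at time zero into a \emph{mushy region}, where $0<\chi<1$. The problem \eqref{St} itself is ill-posed, and global results have relied on one of three simplifications. The first is to work in one space dimension; see \cite{CK12,DNS22,Mun25} for one phase and \cite{GZ95,BS22} for two. The second is to regularize the interface condition, for instance by surface tension \cite{Luc90,Rog04}. The third is to keep the ice at zero temperature, which gives the one-phase supercooled problem.

\medskip

For the one-phase problem in general dimensions, solutions with specially prepared data were found in \cite{DF84,KK24}. Choi, Kim and Kim \cite{CKK} then proved global existence for general data by optimizing over Brownian stopping times, and their solutions were studied further in \cite{CKM25,EKM25,CKM26}. This theory rests on the fact that the time integral of the temperature solves an obstacle problem. That structure is lost once heat also flows in the ice. The two phases then draw on the same latent heat, and the water must leave each point at the very moment when the ice reaches it. We know of no earlier global existence result for \eqref{St} with general data and $d\ge2$, even when the temperature is nonpositive everywhere.

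\medskip

We first describe our data and our notion of solution.

\begin{definition}\label{def:data}
For $\theta_0\in L^\infty(\R^d)$ and a measurable $\chi_0:\R^d\to\{0,1\}$, let
\[
U_-:=\{\chi_0=1,\ \theta_0<0\},\qquad U_+:=\{\chi_0=0,\ \theta_0>0\},\qquad U:=U_-\cup U_+ .
\]
The data $(\theta_0,\chi_0)$ are \emph{admissible} if $U_\pm$ are open and $\theta_0$ is continuous in $U$. They are \emph{subcritical} if in addition $\sup_U|\theta_0|<1$.
\end{definition}

No regularity of $\partial U$ is assumed, and $\theta_0$ may jump across it. Continuous temperatures that vanish on the initial interface are admissible, and so is a uniformly supercooled melt.

\begin{definition}\label{def:solution}
A \emph{continuous weak solution} of \eqref{St} consists of a bounded continuous function $\theta$ and a measurable function $\chi$ with values in $\{0,1\}$, both defined on $\R^d\times(0,\infty)$, such that
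\begin{itemize}
\item[(a)] $\chi$ is locally constant on $\{\theta\ne0\}$, that is, $\theta=0$ on $\partial\{\chi=1\}$;
\item[(b)] $\theta(\cdot,t)\to\theta_0$ in $L^1_{loc}$ as $t\to0^+$;
\item[(c)] for every $\varphi\in C_c^\infty(\R^d\times[0,\infty))$,
\[
\int_0^\infty\!\!\int_{\R^d}\big[(\theta+\chi)\varphi_t+\theta\Delta\varphi\big]\,dxdt=-\int_{\R^d}(\theta_0+\chi_0)\,\varphi(\cdot,0)\,dx .
\]
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:A}
Let $d\ge2$ and let $(\theta_0,\chi_0)$ be subcritical. Then \eqref{St} has a global continuous weak solution. Moreover:
\begin{itemize}
\item If $U$ is empty, the solution is unique.
\item If $U$ is nonempty, there are uncountably many solutions. The temperatures of some sequence of them converge, locally uniformly for $t>0$, to the temperature of the enthalpy solution with initial enthalpy $\theta_0+\chi_0$.
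\end{itemize}
\end{theorem}

So any amount of metastability destroys uniqueness. The second item also shows that the mushy region predicted by the enthalpy equation is a limit of exact solutions of \eqref{St}, which have no mushy region themselves.

\medskip

We can say more for the two-phase supercooled problem, in which both phases start at or below the melting point. The next theorem covers a bounded body of water surrounded by ice, and a bounded crystal in an infinite melt.

\begin{theorem}\label{thm:B}
Let $d\ge2$ and let $(\theta_0,\chi_0)$ be subcritical, with $\theta_0\le0$ and $\chi_0=\one_U$. Suppose that one of the sets $U$ and $\R^d\setminus U$ is nonempty and bounded. Then there are uncountably many continuous weak solutions for which $\theta\le0$ and the water regions $U_t:=\{\chi(\cdot,t)=1\}$ have the following properties.
\begin{itemize}
\item[(i)] The set $\{\chi=1\}$ is open and $\theta<0$ in it. The sets $U_t$ are nonincreasing in $t$, and $\bigcup_{t>0}U_t=U$.
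\item[(ii)] \emph{No jumps:} $U\setminus U_t$ is bounded, and its volume is a continuous function of $t$ which tends to $0$ as $t\to0^+$.
\item[(iii)] \emph{No nucleation:} for each $t>0$, every connected component of the ice $\R^d\setminus U_t$ meets the initial ice $\R^d\setminus U$.
\end{itemize}
\end{theorem}

If $\theta_0=0$ in the ice, then $\eta=-\theta$ solves the one-phase equation $(\eta-\one_{\{\eta>0\}})_t=\Delta\eta$ of \cite{CKK}, up to a rescaling of time.

\medskip

The threshold in these theorems is sharp: for a bounded, uniformly supercooled body of water in ice at zero temperature, a solution exists if and only if the data are subcritical (Proposition~\ref{prop:sharp}). Subcriticality is used only to construct one subsolution, and Theorem~\ref{thm:baire} applies to all admissible data that have one.

\medskip

We now outline the proof. We first allow the boundaries of the two phases to come apart. The metastable material disappears at a time $s(x)$ that we prescribe, so its temperature solves a linear problem. The front $\{t=s(x)\}$ changes the phase of a fraction $\nu(x)$ of the material that it passes. If the front moves faster than the Stefan condition requires, then $\nu<1$ and a mushy region is left behind. The stable material invades this region according to the enthalpy equation, and reaches $x$ at a time $T(x)$. We call $s$ a \emph{subsolution} if $s<T$. One-phase problems with such a weight $\nu$ appear in \cite{KK24,CKK}, and fronts that satisfy the Stefan condition as an inequality appear in \cite{NSZ24}.

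\medskip

The main step, Proposition~\ref{prop:droplets}, fills a definite part of the gap $\{s<t<T\}$ with metastable material. By speeding up the front in small balls we make it shed droplets. A detached droplet no longer interacts with the rest of the material, and its temperature soon becomes exponentially small. We can therefore keep it alive until shortly before the stable phase arrives. The bound $\nu<1$ is preserved, and the change in temperature is uniformly small. A Baire category argument then closes the gap.

This last argument follows the scheme of De Lellis and Sz\'ekelyhidi \cite{DS10}. Subsolutions were used for another unstable interface problem in \cite{CCF21}, and oscillating phases were used for forward-backward diffusion in \cite{Hol83}. In our problem the Dirichlet condition on the interface prevents us from adding oscillations to the solution, and we can only perturb its domain. The picture of a mushy region as a fine mixture of phases goes back at least to \cite{LT83}.

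\medskip

Several questions remain. Our construction creates droplets at all scales, and we do not claim that the interface has measure zero. It would be interesting to know whether solutions with that property exist. We also make no claim about nucleation in Theorem~\ref{thm:A}. There the new phase starts from all of $\partial U$, which may contain zeros of $\theta_0$ inside a phase, and also from infinity if $U$ is unbounded. Finally, we do not know a selection principle for two phases that corresponds to the maximality of \cite{CKK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}
The following conventions are in force throughout.
\begin{itemize}
\item $d\ge2$, the data are admissible, and $M_0:=\|\theta_0\|_\infty$.
\item $\eta_0:=|\theta_0|\one_U$ and $\sigma:=\one_{U_+}-\one_{U_-}$. In $U$ we have $\theta_0=\sigma\eta_0$, and $\chi_0$ and $\sigma$ are locally constant.
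\item $O\Subset U$ means that $\overline O$ is a compact subset of $U$.
\end{itemize}

Condition (c) of Definition~\ref{def:solution} says that, for a.e.\ $t$,
\begin{equation}\label{chi-formula}
\chi(\cdot,t)=\chi_0+\theta_0-\theta(\cdot,t)+\Delta\int_0^t\theta(\cdot,\tau)\,d\tau .
\end{equation}
Hence $\theta$ determines $\chi$. Along these times $\chi(\cdot,t)\to\chi_0$ weakly as $t\to0^+$, and therefore in $L^1_{loc}$. For any solution, the four functions
\begin{equation}\label{four}
\chi\theta_+,\qquad \chi\theta_-,\qquad (1-\chi)\theta_+,\qquad(1-\chi)\theta_-
\end{equation}
are bounded, continuous, and caloric where they are positive. They are thus subcaloric, and each is bounded above by the heat flow of its initial value.

\subsection{The enthalpy equation}
Let $\beta(E):=(E-1)_+-(-E)_+$ and consider
\begin{equation}\label{enthalpy}
E_t=\Delta\vartheta,\qquad\vartheta=\beta(E),\qquad E(\cdot,0)=E_0\in L^\infty(\R^d).
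\end{equation}
We use two classical facts.

First, there is a solution $E\in C([0,\infty);L^1_{loc})$ with $\inf E_0\le E\le\sup E_0$. At each time it is the $L^1_{loc}$ limit, as $h\to0$, of the implicit scheme
\begin{equation}\label{scheme}
E^k-h\Delta\beta(E^k)=E^{k-1},\qquad E^0=E_0,
\end{equation}
whose iterates obey the same bounds. This is the Crandall--Liggett theorem \cite{CL71}; see \cite[Chapter 10]{Vaz07}. For bounded data one works in $L^1(w\,dx)$ with $w=\exp(-\sqrt{1+|x|^2})$.

Second, $\vartheta$ is continuous for $t>0$, with a local modulus of continuity that depends only on $\|E_0\|_\infty$ \cite{CE83,DiB82}.

Bounded distributional solutions are unique, also on finite time intervals. Indeed, for two of them the function $W=\int_0^t(\vartheta-\hat\vartheta)$ satisfies $\Delta W=E-\hat E$, and so $W_t\Delta W\ge W_t^2$. Integrating against $w$ gives $\frac{d}{dt}\int w|\nabla W|^2\le\frac12\int w|\nabla W|^2$, whence $\nabla W=0$.

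\begin{lemma}\label{lem:weak}
If $E_{0,n}\to E_0$ weakly$^*$ in $L^\infty$, then $\vartheta_n\to\vartheta$ locally uniformly in $\R^d\times(0,\infty)$.
\end{lemma}

\begin{proof}
Along a subsequence, $\vartheta_n$ converges locally uniformly and $E_n$ converges weakly$^*$. The function $E_n-\vartheta_n$ takes values in $[0,1]$, equals $1$ where $\vartheta_n>0$, and equals $0$ where $\vartheta_n<0$. These properties pass to the limit. So the limit solves \eqref{enthalpy}, and we conclude by uniqueness.
\end{proof}

We measure the invasion of a mushy region by the function
\[
A(x,t):=\int_0^t|\vartheta(x,\tau)|\,d\tau ,
\]
which is continuous. Part (a) of the next lemma is the known fact that mushy regions do not grow \cite{RB84,GZ91}.

\begin{lemma}\label{lem:mushy}
Fix $t>0$.
\begin{itemize}
\item[(a)] For a.e.\ $x$ with $0<E(x,t)<1$ we have $E(x,t)=E_0(x)$ and $A(x,t)=0$. If $E_0\le1$ in $\R^d$, the same holds for a.e.\ $x$ with $E(x,t)>0$.
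\item[(b)] Let $0\le E_0\le1$ in an open set $V$, and set $a:=\min(E_0,1-E_0)$. Then
\[
\Delta A(\cdot,t)\ge a\,\one_{\{A(\cdot,t)>0\}}\quad\hbox{in }V .
\]
If $E_0\le1$ in $\R^d$, we may take $a:=E_0$ instead.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{scheme}, $\vartheta^k:=\beta(E^k)$ belongs to $W^{2,2}_{loc}$, so $\Delta\vartheta^k=0$ a.e.\ on $\{\vartheta^k=0\}$. Thus $E^k=E^{k-1}$ a.e.\ on $\{0\le E^k\le1\}$. By induction, $E^k=E^j$ a.e.\ on this set for all $j<k$. Let $h\to0$ along a sequence for which the scheme converges a.e.\ at time $t$ and at all rational times. For a.e.\ $x$ as in (a), we obtain $E(x,\tau)=E(x,t)$ for all rational $\tau\in[0,t)$. Since $\vartheta$ is continuous, (a) follows.

In $V$, the functions $\vartheta^k$ and $E^k-E_0$ have the same sign wherever $\vartheta^k\neq0$. Kato's inequality therefore gives
\[
h\Delta|\vartheta^k|\ge|E^k-E_0|-|E^{k-1}-E_0| .
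\]
Summing in $k$ and letting $h\to0$, we find $\Delta A(\cdot,t)\ge|E(\cdot,t)-E_0|$. By (a), the right side is at least $a$ a.e.\ on $\{A(\cdot,t)>0\}$.
\end{proof}

\begin{lemma}\label{lem:speed}
In the setting of Lemma~\ref{lem:mushy}(b), write $A=A(\cdot,t)$.
\begin{itemize}
\item[(a)] If $a\ge a_0>0$ and $A\le a_0r^2/(2d)$ in a ball $B_r(x)\subset V$, then $A(x)=0$.
\item[(b)] If $O\Subset V$ is open and $A=0$ on $\partial O$, then $A=0$ in $O$.
\item[(c)] If $a\ge a_0>0$ near $x\in V$, and $x$ is a Lebesgue density point of $\{A=0\}$, then $A=0$ near $x$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), suppose that $A(x)>0$. The function $A-a_0|\cdot-x|^2/(2d)$ is subharmonic in $B_r(x)\cap\{A>0\}$, positive at $x$, and nonpositive where $A=0$. So it is positive somewhere on $\partial B_r(x)$, a contradiction. Part (b) holds because $A$ is subharmonic in $V$.

For (c), let $M(r):=\sup_{B_r(x)}A$. The mean value inequality gives
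\[
M(r/2)\le 2^d\,\frac{|B_r(x)\cap\{A>0\}|}{|B_r|}\,M(r)\le\frac18M(r)
\]
for small $r$. Hence $M(r)=O(r^3)$. For small $r$, (a) then applies to $B_{r/2}(x')$ for every $x'\in B_{r/2}(x)$.
\end{proof}

\subsection{Fronts}
From here to the end of Section~\ref{sec:baire} we assume that $U$ is nonempty.

\begin{definition}\label{def:front}
A \emph{front} is a continuous function $s:\R^d\to[0,\infty)$ with $\{s>0\}=U$ such that
\begin{itemize}
\item[(i)] $\{s\ge t\}$ is compact for every $t>0$;
\item[(ii)] $s$ is smooth in $U$, and each of its critical points in $U$ is nondegenerate and is not a local minimum.
\end{itemize}
The points of $U$ where $\nabla s\neq0$ are called \emph{regular}.
\end{definition}

Given a front, let $\eta$ be the bounded solution of the heat equation in $\{0<t<s(x)\}$ which equals $\eta_0$ on $U\times\{0\}$ and vanishes on the graph of $s$. We extend it by zero. At regular points we define the \emph{density} of the front by
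\[
\nu(x):=|\nabla\eta(x,s(x))|\,|\nabla s(x)|=-\eta_t(x,s(x))\,|\nabla s(x)|^2,
\]
where the derivatives of $\eta$ are taken from inside. We set $\nu=0$ outside $U$. Objects attached to fronts $s'$, $\tilde s$, $s_n$ are denoted by $\eta'$, $\tilde\nu$, $\eta_n$, and so on.

\begin{lemma}\label{lem:front}
Let $s$ be a front.
\begin{itemize}
\item[(a)] $\eta$ is continuous and subcaloric in $\R^d\times(0,\infty)$, and continuous up to $U\times\{0\}$. It is at most $\sup\eta_0$, and it is positive exactly where $t<s(x)$.
\item[(b)] $\nu$ is continuous and positive on the set of regular points. If $\nu$ is bounded, then in the sense of distributions
\begin{equation}\label{balance}
(\eta-\nu\one_{\{t<s\}})_t=\Delta\eta,\qquad \nu=\eta_0+\Delta\int_0^\infty\eta\,dt .
\end{equation}
\item[(c)] If $s'\le s$ is another front, then $0\le\eta-\eta'\le\sup\{\eta(x,t):t\ge s'(x),\ t>0\}$. Moreover $\nu'\le\nu$ at each regular point near which $s'=s$.
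\end{itemize}
\end{lemma}

\begin{proof}
Over a regular point the graph is a smooth noncharacteristic hypersurface. So $\eta$ is smooth up to it, and $\nu>0$ by Hopf's lemma. At a critical point $x_0$, the Hessian of $s$ has a negative eigenvalue. Hence $\{t\ge s(x)\}$ contains a set
\[
\{(x_0+\sqrt\tau\,y,\ s(x_0)-\tau):\ y\in B,\ 0<\tau<\tau_0\}
\]
for some ball $B$. This is the tusk condition of \cite{EK71}, which ensures that the boundary value at $(x_0,s(x_0))$ is attained continuously. The rest of (a), and (c), follow from the maximum principle.

The measure $\Delta\eta-\eta_t\geq 0$ is carried by the graph. Over the regular points it equals $\nu(x)\,\delta_{s(x)}(dt)\,dx$, by integration by parts. Since $\eta$ is bounded, this measure gives mass $O(r^d)$ to parabolic cylinders of size $r$. It therefore does not charge the countably many remaining points of the graph. This proves the first identity in \eqref{balance}, and the second follows by integrating in time.
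\end{proof}

\section{Subsolutions}\label{sec:sub}

\subsection{An upper bound for the density}
We need a bound on $\nu$ that stays useful near critical points. It comes from comparison with a growing ball, in the spirit of Frank's self-similar solutions \cite{Fra50}.

\begin{lemma}\label{lem:ball}
Let $x_0$ be a regular point of a front $s$, and let $p=\nabla s(x_0)$. Let $\kappa,m>0$ and $q_0\in(0,1)$ satisfy $\kappa q_0(2m+2-d)\ge1$. Let $B$ be the closed ball with center $z=x_0-p/\kappa$ and radius $|p|/(\kappa\sqrt{q_0})$. If $s$ is $C^2$ and $D^2s<\kappa I$ on $B$, then
\[
\nu(x_0)\le\frac{2m\kappa}{1-q_0^m}\,M,\qquad M:=\sup\Big\{\eta(x,t):\ x\in B,\ 0\le s(x_0)-t\le\frac{|p|^2}{2\kappa}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $t_*:=s(x_0)-|p|^2/(2\kappa)$. By Taylor's formula, $s(x)\le t_*+\frac\kappa2|x-z|^2$ on $B$, with equality only at $x_0$. In particular $t_*>s(z)\ge0$, so $\eta$ vanishes near $(z,t_*)$. Set
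\[
q(x,t):=\frac{2(t-t_*)}{\kappa|x-z|^2},\qquad Q:=\{q_0<q<1,\ t_*<t\le s(x_0)\}.
\]
The set $Q$ lies in $B\times[t_*,s(x_0)]$, and in $Q$ we have
\[
(\partial_t-\Delta)q^m=\frac{2m\,q^m}{|x-z|^2}\Big(\frac1{\kappa q}-(2m+2-d)\Big)\le0 .
\]
So $\Phi:=M(1-q^m)/(1-q_0^m)$ is supercaloric in $Q$. It equals $M$ where $q=q_0$, and $\eta=0$ where $q=1$. The maximum principle gives $\eta\le\Phi$ in $Q$. Both functions vanish at $(x_0,s(x_0))$, where $|\nabla q^m|=2m\kappa/|p|$. Comparing their derivatives in the direction $p$ proves the lemma.
\end{proof}

We use two special cases. First take $m=d$ and $q_0=1/4$. If $\kappa\ge1$, and $D^2s<\kappa I$ on the closed ball of radius $3|p|/\kappa$ about $x_0$, then
\begin{equation}\label{large-kappa}
\nu(x_0)\le3d\kappa\,\sup\big\{\eta(x,t):\ |x-x_0|\le3|p|/\kappa,\ 0\le s(x_0)-t\le|p|^2/\kappa\big\}.
\end{equation}
Next, given $\lambda>1$, fix $\lambda'\in(1,\lambda)$ and $q_0\in(1/\lambda',1)$, and take $\kappa=\lambda'/(2m)$ with $m$ large. We find that for each $\lambda>1$ there is $\kappa>0$ such that
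\begin{equation}\label{small-kappa}
s\in C^2(\R^d)\ \hbox{ and }\ D^2s<\kappa I\quad\Longrightarrow\quad\nu\le\lambda\sup\eta_0 .
\end{equation}

\subsection{Definition and basic properties}
We call a front \emph{fast} if $\nu<1$ at every regular point. For a fast front, let $(E,\vartheta)$ solve \eqref{enthalpy} with
\[
E_0:=\theta_0+\chi_0+\sigma(\nu-\eta_0).
\]
Outside $U$ we have $E_0=\theta_0+\chi_0\notin(0,1)$. We have $E_0=1-\nu$ in $U_-$ and $E_0=\nu$ in $U_+$. Thus $|\vartheta|\le M_0$, and Lemma~\ref{lem:speed} applies in $V=U$ with $a=\min(\nu,1-\nu)$. The \emph{arrival time} of the stable phase is
\[
T(x):=\sup\{t\ge0:\ A(\cdot,t)=0\hbox{ in a neighborhood of }x\},\qquad x\in U .
\]
It is lower semicontinuous, and it may be infinite.

\begin{definition}\label{def:sub}
A \emph{subsolution} is a fast front such that $s<T$ in $U$. Its temperature and phase function are
\[
\theta:=\vartheta+\sigma\eta,\qquad
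\chi:=\begin{cases}\chi_0&\hbox{if }t<s(x),\\ E-\vartheta&\hbox{if }t\ge s(x),\end{cases}
\]
and its \emph{gap} is the set $G:=\{(x,t):x\in U,\ s(x)\le t\le T(x)\}$.
\end{definition}

\begin{lemma}\label{lem:sub}
For a subsolution, $\theta$ is continuous for $t>0$, we have $0\le\chi\le1$, and (b) and (c) of Definition~\ref{def:solution} hold. Moreover $\eta\vartheta=0$, and up to null sets
\begin{equation}\label{phases}
\chi=\chi_0\ \hbox{ on }\{\eta>0\},\qquad\chi=1\ \hbox{ on }\{\vartheta>0\},\qquad\chi=0\ \hbox{ on }\{\vartheta<0\}.
\end{equation}
We have $\chi=\chi_0+\sigma\nu$ a.e.\ in $G$, and $\chi\in\{0,1\}$ a.e.\ outside $G$. If $\theta_0\le0$ and $\chi_0=\one_U$, then $\chi=\one_{\{\eta>0\}}+(1-\nu)\one_G$ a.e.
\end{lemma}

\begin{proof}
In the open set $\{x\in U,\ t<T(x)\}$ we have $\vartheta=0$, and hence $E=E_0$. This gives $\eta\vartheta=0$, \eqref{phases}, the value of $\chi$ in $G$, and the identity
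\[
\theta+\chi=E+\sigma\big(\eta-\nu\one_{\{t<s\}}\big).
\]
For $t\ge t_0>0$, the bracket and $\eta$ are supported in the closed set $\{s\ge t_0\}$, near which $\sigma$ is locally constant. So $\theta$ is continuous, and $(\theta+\chi)_t=\Delta\theta$ by \eqref{enthalpy} and \eqref{balance}. As $t\to0^+$ we have $\vartheta\to\theta_0\one_{\R^d\setminus U}$, $\sigma\eta\to\theta_0\one_U$ and $\theta+\chi\to\theta_0+\chi_0$ in $L^1_{loc}$. This proves (b) and (c).

Fix $t>0$. By Lemma~\ref{lem:mushy}(a), a.e.\ $x$ with $0<E(x,t)<1$ lies in $U$ and satisfies $A(x,t)=0$. Almost every such $x$ is a regular point and a density point of $\{A(\cdot,t)=0\}$. Lemma~\ref{lem:speed}(c) then gives $t\le T(x)$. Hence $\chi\in\{0,1\}$ a.e.\ outside $G$. If $\theta_0\le0$ and $\chi_0=\one_U$, then $E_0\le1$ in $\R^d$ and $E_0\le0$ outside $U$. The same argument then applies to a.e.\ $x$ with $E(x,t)>0$, and gives the last assertion.
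\end{proof}

\subsection{Existence of subsolutions}

\begin{proposition}\label{prop:start}
If the data are subcritical, then for each $\gamma>0$ there is a subsolution with $s\le\gamma$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct a strictly subharmonic exhaustion function of $U$ (compare \cite{GW75}). For $k\ge1$, choose a locally finite set $Y_k\subset\partial U$ such that each point of $\partial U$ is within $2^{-k}$ of $Y_k$. Let $\phi$ be smooth, convex and nondecreasing, with zero set $(-\infty,1]$, and set
\begin{equation}\label{rho-star}
\rho_*(x):=\sum_{k\ge1}\sum_{y\in Y_k}\phi\big((2^{k-2}|x-y|)^{-d}\big).
\end{equation}
The sum is locally finite in $U$, and its terms are smooth and subharmonic there. If $\dist(x,\partial U)\le2^{-k}$, then $\rho_*(x)\ge k\phi(2^d)$. Morse functions are dense in the strong $C^2$ topology \cite[Chapter 6]{Hir76}. Perturbing $1+|x|^2+\rho_*$, we thus obtain a smooth Morse function $\rho>0$ on $U$ with $\Delta\rho>0$ and with compact sublevel sets.

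\medskip

\textbf{Step 2.} Let $\omega>0$ be a smooth function on $[0,\infty)$ such that $e^\xi\omega(\xi)$ is nonincreasing. Define
\[
F(\xi):=\int_\xi^\infty(\xi'-\xi)\,\omega(\xi')\,d\xi',\qquad s:=F(\rho)\hbox{ in }U,\qquad s:=0\hbox{ elsewhere}.
\]
Then $F$ is convex and decreasing, and $F\le|F'|\le F''=\omega$. We are free to require that $\omega(j)$, $j=0,1,2,\dots$, be smaller than any given positive numbers.

Fix $\lambda>1$ with $\lambda\sup\eta_0<1$, and take $\kappa$ from \eqref{small-kappa}. The sets $\{j\le\rho\le j+1\}$ are compact, so we may require
\[
s+|\nabla s|+|D^2s|<\min\big(\gamma,\ \kappa,\ \dist(x,\R^d\setminus U)^3\big)\quad\hbox{in }U .
\]
Then $s\in C^2(\R^d)$. At a critical point in $U$ the Hessian $F'D^2\rho$ is nondegenerate and has negative trace. So $s$ is a front, and $\nu\le\lambda\sup\eta_0<1$.

\medskip

\textbf{Step 3.} We bound $\nu$ from below independently of $\omega$. On $K_j:=\{\rho\le j+2\}$ let $m_j:=\min\eta_0>0$ and $\Lambda_j:=\max|\nabla\rho|$. We require $\omega(j)\Delta\rho\le1/2$ on $K_j$. Let $x_0$ be a regular point with $\xi_0:=\rho(x_0)\in[j,j+1]$, and set
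\[
\ell(x):=F(\xi_0)+F'(\xi_0)(\rho(x)-\xi_0).
\]
By convexity, $\ell\le s$ in $U$, with equality at $x_0$. Since $F\le|F'|$, we have $\{\ell>0\}\subset K_j$. With $\alpha:=(2F'(\xi_0)^2\Lambda_j^2)^{-1}$, the function $\Phi:=m_j(1-e^{-\alpha(\ell-t)})$ satisfies
\[
(\partial_t-\Delta)\Phi=m_j\alpha\,e^{-\alpha(\ell-t)}\big(-1-\Delta\ell+\alpha|\nabla\ell|^2\big)\le0\quad\hbox{in }\{0<t<\ell(x)\}.
\]
Hence $\eta\ge\Phi$ in this region, and
\[
\nu(x_0)\ge m_j\alpha|\nabla\ell(x_0)|^2=\frac{m_j|\nabla\rho(x_0)|^2}{2\Lambda_j^2}.
\]

\medskip

\textbf{Step 4.} Choose a regular value $\xi_j\in(j+1,j+2)$ of $\rho$. By Steps 2 and 3, in a fixed neighborhood of $\{\rho=\xi_j\}$ the function $\min(\nu,1-\nu)$ has a positive lower bound independent of $\omega$. Since $A\le M_0t$, Lemma~\ref{lem:speed}(a) gives $t_j>0$, independent of $\omega$, such that $A(\cdot,t_j)=0$ on $\{\rho=\xi_j\}$. By Lemma~\ref{lem:speed}(b), $T\ge t_j$ in $\{\rho<\xi_j\}$. We finally require $\omega(j)<t_j$. Then $s<T$ on $\{j\le\rho\le j+1\}$ for every $j$.
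\end{proof}

\section{Formation of droplets}\label{sec:droplets}

This section concerns only the linear problem for $\eta$. We show that wherever the density stays away from $1$, a fixed fraction of the metastable material can be made to survive for a fixed extra time.

\begin{proposition}\label{prop:droplets}
For each $\eps\in(0,1)$ there is $c_0=c_0(\eps,d)>0$ with the following property. Let $s$ be a fast front, and let $O\Subset U$ be an open set of regular points on which $\nu<1-\eps$. Then for each $\gamma>0$ there is a fast front $\hat s$ such that
\begin{itemize}
\item[(i)] $\hat s=s$ outside a compact subset of $O$, and $\hat\nu\le\nu$ outside $O$;
\item[(ii)] $s-\gamma\le\hat s\le s+\eps$ and $|\hat\eta-\eta|\le\gamma$;
\item[(iii)] $|\{x\in O:\hat s\ge s+\eps-\gamma\}|\ge c_0|O|$.
\end{itemize}
\end{proposition}

We use three local moves. The first speeds up the front on a small ball, so that the density becomes small there. The second uses the room thus gained to detach a droplet. The third delays the disappearance of the droplet.

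\medskip

Fix a regular point $x_0$ of $s$, and rotate so that $\nabla s(x_0)=pe_d$ with $p>0$. For small $r>0$ we use the variables
\[
y=\frac{x-x_0}{r},\qquad\tau=\frac{t-s(x_0)}{rp},\qquad S_r(y):=\frac{s(x_0+ry)-s(x_0)}{rp}.
\]
As $r\to0$ we have $S_r\to y_d$ in $C^2_{loc}$. Since $\eta$ is $C^1$ up to the graph, we also have
\begin{equation}\label{linear-bound}
\eta\le(\nu(x_0)+o(1))\,\frac rp\,(S_r(y)-\tau)_+\quad\hbox{on bounded sets of }(y,\tau).
\end{equation}
A \emph{modification of $s$ in $B_r(x_0)$} is a front $\tilde s\le s$ that equals $s$ outside a compact subset of $B_r(x_0)$. We describe it by the function $\tilde S$ for which $\tilde s=s(x_0)+rp\,\tilde S(y)$. Note that $\tilde\eta\le\eta$. If $\tilde\eta=\frac rp\,u(y,\tau)$, then $\tilde\nu=|\nabla_yu|\,|\nabla\tilde S|$.

In this section $C$ denotes constants that depend only on $d$. We fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$.

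\begin{lemma}[Acceleration]\label{lem:accelerate}
Let $\eps,\delta\in(0,1)$. There is $h=h(\eps,d)>0$ such that, if $\nu(x_0)<1-\eps$, then for all small $r$ there is a modification $\tilde s\ge s-rp$ in $B_r(x_0)$ with the following properties. It has no critical point in $B_r(x_0)$, its density is less than $1$ there, and its density is less than $\delta$ on a ball of radius $hr/8$ contained in $B_r(x_0)$.
\end{lemma}

\begin{proof}
Let $h\in(0,1/4)$ be chosen below. Take $g\in C_c^\infty((-1,1))$ such that
\[
0\le g\le1,\qquad g'\ge-2,\qquad g(\tau)=\frac12+\frac{\tau}{\delta h}\ \hbox{ for }|\tau|\le\frac{\delta h}4 .
\]
Set $z(y,\tau):=S_r(y)-\tau-h\zeta(y)g(\tau)$. Then $-z_\tau=1+h\zeta g'\ge1-2h$. So the equation $z(y,\tilde S(y))=0$ defines a smooth function with $S_r-h\le\tilde S\le S_r$, which equals $S_r$ outside the support of $\zeta$. For $|y|\le1$ and small $r$,
\[
\big||\nabla_yz|-1\big|+|\Delta_yz|\le Ch,\qquad\nabla\tilde S=\frac{\nabla_yz}{1+h\zeta g'} .
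\]
For small $h$, the function $\tilde S$ therefore has no critical point in $B_1$, and it defines a modification.

In $Q:=\{|y|<1,\ -2<\tau<\tilde S(y)\}$ we have $0<z\le4$. Let
\[
\Psi(z):=\Big(1+\frac\eps2\Big)z-\frac\eps8z^2 .
\]
On $[0,4]$ it satisfies $\Psi(z)\ge z$ and $0<\Psi'\le2$. In the new variables the heat operator is $r^{-2}(\frac rp\partial_\tau-\Delta_y)$, and in $Q$
\[
\Big(\frac rp\partial_\tau-\Delta_y\Big)\Psi(z)=\Psi'(z)\Big(\frac rpz_\tau-\Delta_yz\Big)+\frac\eps4|\nabla_yz|^2\ge\frac\eps4(1-Ch)^2-2Ch-o(1).
\]
This is positive if $h$ is small in terms of $\eps$ and $d$, and $r$ is then taken small.

Where $|y|=1$ or $\tau=-2$ we have $z=S_r-\tau$. There \eqref{linear-bound} gives $\tilde\eta\le(1-\eps)\frac rp\Psi(z)$ for small $r$. Both sides of this inequality vanish where $\tau=\tilde S(y)$. By the maximum principle it holds in $Q$, and hence
\[
\tilde\nu\le\frac{(1-\eps)(1+\eps/2)(1+Ch)^2}{1+h\zeta(y)g'(\tilde S(y))}\qquad\hbox{for }|y|<1 .
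\]
We choose $h$ so small that the numerator is less than $1-2h$. Then $\tilde\nu<1$.

On the ball $|y-\frac h2e_d|<h/8$ we have $\zeta=1$ and, for small $r$, $|S_r-h/2|<h/4$. So $\tilde S=(S_r-h/2)/(1+1/\delta)$ there, and this number lies in $[-\delta h/4,\delta h/4]$. The denominator is then $1+1/\delta$, which gives $\tilde\nu<\delta$.
\end{proof}

The assumption $d\ge2$ is essential in the next lemma. In one dimension the second critical point created by a bump is a local minimum of $s$, which means nucleation.

\begin{lemma}[Detachment]\label{lem:detach}
There are $\delta,\alpha,\varrho\in(0,1)$, depending only on $d$, with the following property. If $\nu(x_0)<\delta$, then for all small $r$ there is a modification $\tilde s\ge s-Crp$ in $B_r(x_0)$ such that
\begin{itemize}
\item[(a)] in $B_r(x_0)$ we have $|\nabla\tilde s|\le Cp$ and $|D^2\tilde s|\le Cp/r$, and $\tilde\nu<1$ at the regular points;
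\item[(b)] there are balls $D'\subset D\Subset B_r(x_0)$, with $D'$ of radius $\varrho r$, and a time $t_1$ such that $\tilde s<t_1$ on $\partial D$ and $\tilde s>t_1+3\alpha rp$ on $D'$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth radial function $b=b(|y|)$, supported in $B_1$, nonincreasing, constant near the origin, and with $1<b(0)\le2$. Then $b'<-1$ somewhere. By Sard's theorem we may assume, after multiplying $b$ by a constant slightly less than $1$, that $-1$ is a regular value of $b'$. Fix $L\ge4$ so large that $y_d-2\zeta(y/L)$ has no critical point, and let
\[
S(y):=y_d-2\zeta(y/L)+b(|y|).
\]
Then $S\le y_d$, with equality outside a compact subset of $B_L$. The critical points of $S$ are the points $\xi e_d$ with $\xi>0$ and $b'(\xi)=-1$. At such a point the Hessian has the eigenvalue $b''(\xi)\ne0$, and the eigenvalue $-1/\xi$ with multiplicity $d-1\ge1$. So these points are nondegenerate and none is a local minimum. For the smallest $\xi$ we have $b''(\xi)<0$, and this point is a strict local maximum. Replacing $S$ by $S(Ly)/L$, we may assume that $S=y_d$ outside a compact subset of $B_1$.

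Set $\tilde S:=S_r+S-y_d$. As $r\to0$, $\tilde S\to S$ in $C^2(\overline{B_4})$. For small $r$ this function therefore defines a modification. It satisfies the derivative bounds in (a), and it satisfies (b) with $D$ and $D'$ centered at the local maximum of $S$.

It remains to bound $\tilde\nu$. Take $K=K(d)$ such that $|\nabla\tilde S|<K$ and $|D^2\tilde S|<K$ on $\overline{B_4}$. We apply \eqref{large-kappa} to $\tilde s$ at a regular point of $B_r(x_0)$, with $\kappa=Kp/r$; note that $\kappa\ge1$ for small $r$. The supremum there is taken over a subset of $\{|y|\le4,\ |\tau|\le C\}$. On this set $\tilde\eta\le C\delta r/p$ by \eqref{linear-bound}. Hence $\tilde\nu\le3dKC\delta$, which is less than $1$ if $\delta=\delta(d)$ is small.
\end{proof}

Fix a smooth nondecreasing function $H$ with $H=0$ on $(-\infty,2]$ and $H=1$ on $[3,\infty)$.

\begin{lemma}[Delay]\label{lem:delay}
In the setting of Lemma~\ref{lem:detach}, let $\eps\in(0,1)$. The following holds for all small $r$. Let $s'$ be any fast front that equals $\tilde s$ in $B_r(x_0)$. Then
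\[
\hat s:=s'+\eps\,H\Big(\frac{s'-t_1}{\alpha rp}\Big)\one_D
\]
is a fast front, and $\hat s=s'+\eps$ on $D'$. Outside $D$ we have $\hat\eta=\eta'$ and $\hat\nu=\nu'$, and everywhere $|\hat\eta-\eta'|\le\sup_D\eta'(\cdot,t_1)$.
\end{lemma}

\begin{proof}
Near $\partial D$ we have $\hat s=s'$. In $D$, the function $\hat s$ is obtained by composing $s'$ with a smooth function whose derivative is at least $1$. So $\hat s$ is a front.

The domains of $\hat\eta$ and $\eta'$ coincide up to the time $t_2:=t_1+2\alpha rp$, and thus $\hat\eta=\eta'$ for $t\le t_2$. For $t\ge t_1$ both functions vanish near $\partial D$. Hence they agree outside $D$ at all times. For $t\geq t_1$ both are at most $\sup_D\eta'(\cdot,t_1)$ in $D$. In particular $\hat\nu=\nu'$ at all regular points, except possibly those $x\in D$ with $s'(x)>t_2$.

Let $x$ be such a point. Below, $c_1$ and $C_1$ denote positive constants that may depend on $p$, $d$ and $M_0$, but not on $r$, $x$ or $s'$. By Lemma~\ref{lem:detach},
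\[
\dist(x,\partial D)\ge c_1r,\qquad|\nabla\hat s|\le C_1/r\ \hbox{ and }\ |D^2\hat s|\le C_1/r^2\ \hbox{ in }D .
\]
The function $\hat\eta$ is subcaloric and vanishes on $\partial D$ for $t\ge t_1$, and $D$ has radius less than $r$. So $\hat\eta\le C_1e^{-c_1(t-t_1)/r^2}$ in $D$. Consequently
\[
\hat\eta\le C_1e^{-c_1/r}\quad\hbox{in }D\times[t_1+\alpha rp,\infty).
\]
We now apply \eqref{large-kappa} to $\hat s$ at $x$, with $\kappa=r^{-4}$. The supremum involves only points within $C_1r^3$ of $x$, and times within $C_1r^2$ of $\hat s(x)>t_2$. For small $r$ these lie in the set above. Thus $\hat\nu(x)\le C_1r^{-4}e^{-c_1/r}<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:droplets}]
Take $\delta$ from Lemma~\ref{lem:detach}, and let $\gamma'>0$ be small. By Vitali's covering theorem, there are finitely many disjoint closed balls in $O$ that cover at least half of its measure, and that are small enough for Lemma~\ref{lem:accelerate} to give modifications $\tilde s\ge s-\gamma'$. Let $s_1$ be the minimum of these modifications. It is a front, since the balls are disjoint.

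By Lemma~\ref{lem:front}(c), $\nu_1$ is at most the density of the corresponding modification in each ball, and $\nu_1\le\nu$ outside the balls. Hence $s_1$ is fast. Moreover $\nu_1<\delta$ on an open set $O_1\subset O$ of regular points, with $|O_1|\ge\frac12(h/8)^d|O|$.

In the same way, cover half of $O_1$ by finitely many disjoint closed balls in $O_1$ that are small enough for Lemmas~\ref{lem:detach} and \ref{lem:delay}, applied to $s_1$. We take them so small that each modification is at least $s_1-\gamma'$ and oscillates by at most $\gamma'$ in its ball. The minimum $s_2$ of these modifications is again a fast front. It satisfies $s-2\gamma'\le s_2\le s$, and $\nu_2\le\nu$ outside $O$.

Finally, apply Lemma~\ref{lem:delay} in each of these balls in turn, and call the resulting fast front $\hat s$. Then (i) holds and $s-2\gamma'\le\hat s\le s+\eps$. On the union of the balls $D'$ we have $\hat s\ge s+\eps-2\gamma'$, and this union has measure at least $\frac14(\varrho h/8)^d|O|$. On each ball $D$ we have $t_1\ge s-3\gamma'$. So Lemmas~\ref{lem:front}(c) and \ref{lem:delay} give
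\[
|\hat\eta-\eta|\le2\sup\{\eta(x,t):\ x\in\overline O,\ t\ge s(x)-3\gamma'\}.
\]
The right side tends to $0$ with $\gamma'$, because $\eta$ is continuous and vanishes on the graph of $s$. Taking $\gamma'$ small completes the proof.
\end{proof}

\section{Closing the gap}\label{sec:baire}

\subsection{Stability of the arrival time}
The new density $\hat\nu$ is close to $\nu$ only in the weak sense, and it is extremely small in the droplets. A stable phase could cross such regions very quickly. We prevent this by leaving a finite system of thin walls unperturbed.

\begin{proposition}\label{prop:perturb}
Let $s$ be a subsolution and let $\eps\in(0,1)$. Let $O\Subset U$ be a nonempty open set of regular points, with $\nu<1-\eps$ in $O$ and $s+\eps<T$ on $\overline O$. Then for all large $n$ there are subsolutions $s_n$, equal to $s$ outside $O$, such that
\[
s_n\ge s-\tfrac1n,\qquad\big|\{x\in O:s_n\ge s+\eps-\tfrac1n\}\big|\ge\tfrac12c_0|O|,
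\]
and $(\eta_n,\vartheta_n)\to(\eta,\vartheta)$ uniformly on $B_R\times(0,R]$ for every $R>0$.
\end{proposition}

\begin{proof}
The function $\bar s:=s+\eps\one_{\overline O}$ is upper semicontinuous, and $\bar s<T$ in $U$. Let $t_0:=\frac12\min_{\overline O}s$ and $K:=\{s\ge t_0\}$. By compactness, we can cover $K$ by finitely many open balls $B^i\Subset U$, with associated times $T_i$, so that
\begin{itemize}
\item $\bar s<T_i$ in $B^i$;
\item $A(\cdot,T_i)=0$ in a neighborhood of $\overline{B^i}$;
\item $\partial B^i$ contains no critical point of $s$.
\end{itemize}
Choose an open set $O'\Subset O\setminus\bigcup_i\partial B^i$ with $|O'|\ge|O|/2$. Let $s_n$ be given by Proposition~\ref{prop:droplets} for the set $O'$ and $\gamma=1/n$. Then $s_n\le\bar s$, and $\eta_n\to\eta$ uniformly. By \eqref{balance}, $\nu_n\to\nu$ weakly$^*$. By Lemma~\ref{lem:weak}, $\vartheta_n\to\vartheta$ locally uniformly for $t>0$.

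\medskip

We first consider small times. For large $n$ we have $s_n>t_0$ on $O$. Hence $\eta_n=\eta$ for $t\le t_0$, and $\nu_n=\nu$ outside $K$. On $K\times(0,t_0]$ we have $\vartheta=0$ and $E=E_0$, since $T>s\ge t_0$ on $K$. Therefore $E+(E_{0,n}-E_0)$ solves \eqref{enthalpy} up to time $t_0$, with data $E_{0,n}$ and temperature $\vartheta$. By uniqueness, $\vartheta_n=\vartheta$ for $t\le t_0$. This proves the asserted convergence. It also shows that
\[
T_n\ge\min(T,t_0)>s=s_n\quad\hbox{in }U\setminus K .
\]

\medskip

It remains to treat $K$. Choose $r>0$ so small that the closed $r$-neighborhood $\Sigma_i$ of $\partial B^i$ consists of regular points, does not meet $\overline{O'}$, and satisfies $A(\cdot,T_i)=0$ on $\Sigma_i$. Over a neighborhood of $\Sigma_i$, the function $\eta_n-\eta$ is caloric below the graph of $s$, vanishes on it, and tends to zero uniformly. The boundary gradient estimate gives $\nu_n\to\nu$ uniformly on $\Sigma_i$. Thus $\min(\nu_n,1-\nu_n)\ge a_0>0$ on $\Sigma_i$ for large $n$, with $a_0$ independent of $n$. Also $A_n(\cdot,T_i)\to0$ uniformly on $\Sigma_i$.

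By Lemma~\ref{lem:speed}(a), $A_n(\cdot,T_i)=0$ on $\partial B^i$ for large $n$. By Lemma~\ref{lem:speed}(b), the same holds in $B^i$. Hence $T_n\ge T_i>\bar s\ge s_n$ in $B^i$, and $s_n$ is a subsolution.
\end{proof}

\subsection{The Baire category argument}
Consider the pairs of continuous functions on $\R^d\times(0,\infty)$ that are bounded by $M_0$. With uniform convergence on each set $B_R\times(0,R]$, they form a complete metric space. Let $X_0$ be the set of pairs $(\eta,\vartheta)$ that come from subsolutions, and let $X$ be its closure.

For $\bv=(\eta,\vartheta)\in X$ set $\theta:=\vartheta+\sigma\eta$. By uniform convergence, $\theta$ is continuous and satisfies (b) of Definition~\ref{def:solution}, and $\eta\vartheta=0$. By weak$^*$ compactness there is $\chi$, with values in $[0,1]$, such that (c) holds. By \eqref{chi-formula}, $\chi$ is unique and depends weakly$^*$ continuously on $\bv$.

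The relations \eqref{phases} pass to the limit on compact subsets of the three open sets that appear there. We choose the representative of $\chi$ for which they hold everywhere. Then $\chi$ is locally constant on $\{\theta\ne0\}$. So $(\theta,\chi)$ is a continuous weak solution as soon as $\chi\in\{0,1\}$ a.e. Different points of $X$ give different pairs $(\theta,\chi)$, because $\eta=\chi\theta_-+(1-\chi)\theta_+$.

\begin{theorem}\label{thm:baire}
Suppose that the data are admissible and have at least one subsolution. Then $X$ has no isolated points, and $(\theta,\chi)$ is a continuous weak solution for all $\bv$ in a dense $G_\delta$ subset of $X$. If $\theta_0\le0$ and $\chi_0=\one_U$, then these solutions satisfy $\chi=\one_{\{\eta>0\}}$ a.e.
\end{theorem}

\begin{proof}
Every subsolution satisfies the hypotheses of Proposition~\ref{prop:perturb} for some $\eps$ and some small ball $O$. So no point of $X_0$, and hence no point of $X$, is isolated.

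Let $d\mu:=e^{-|x|-t}dxdt$, and define on $X$
\[
I(\bv):=\mu(\{\eta>0\}),\qquad J(\bv):=\int\chi^2\,d\mu .
\]
Both functions are bounded and lower semicontinuous. By Baire's theorem, their common points of continuity form a dense $G_\delta$ set. Let $\bv$ be such a point, and take subsolutions $s_k$ whose pairs $\bv_k$ converge to $\bv$. We claim that their gaps satisfy
\begin{equation}\label{claim}
\int_{G_k}(1-\nu_k)\,d\mu\to0 .
\end{equation}

For $\eps\in(0,1)$, let $O_k$ be the open set of regular points $x$ of $s_k$ at which
\[
|x|<1/\eps,\qquad s_k<1/\eps,\qquad\nu_k<1-\eps,\qquad T_k>s_k+\eps .
\]
Suppose that $|O_k|>2a>0$ along a subsequence. Apply Proposition~\ref{prop:perturb} to $s_k$ and to an open set $O\Subset O_k$ with $|O|\ge a$. For a subsolution we have $I=\int e^{-|x|}(1-e^{-s})\,dx$. Taking $n$ large, we therefore find $\bv_k'\in X_0$ within distance $1/k$ of $\bv_k$ such that
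\[
I(\bv_k')\ge I(\bv_k)+\tfrac14c_0\,a\,e^{-2/\eps}(1-e^{-\eps}).
\]
Both sequences converge to $\bv$, which contradicts the continuity of $I$ at $\bv$. Hence $|O_k|\to0$.

At a.e.\ point of $U\setminus O_k$, one of the four inequalities defining $O_k$ fails. Treating the four cases in order, we obtain
\[
\limsup_{k\to\infty}\int_{G_k}(1-\nu_k)\,d\mu\le\int_{\{|x|\ge1/\eps\}}e^{-|x|}\,dx+\big(e^{-1/\eps}+2\eps\big)\int_{\R^d}e^{-|x|}\,dx .
\]
Letting $\eps\to0$ proves \eqref{claim}.

By Lemma~\ref{lem:sub}, $\chi_k(1-\chi_k)=\nu_k(1-\nu_k)\one_{G_k}$ a.e. Since $\chi_k\to\chi$ weakly$^*$ and $J$ is continuous at $\bv$,
\[
\int\chi(1-\chi)\,d\mu=\lim_{k\to\infty}\int\chi_k(1-\chi_k)\,d\mu=0 .
\]
Thus $\chi\in\{0,1\}$ a.e., and $(\theta,\chi)$ is a solution.

If $\theta_0\le0$ and $\chi_0=\one_U$, then Lemma~\ref{lem:sub}, \eqref{claim} and the continuity of $I$ give
\[
\int\chi\,d\mu=\lim_{k\to\infty}I(\bv_k)=\mu(\{\eta>0\}).
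\]
Since $\chi=1$ on $\{\eta>0\}$, we conclude that $\chi=\one_{\{\eta>0\}}$ a.e.
\end{proof}

\section{Existence for the two-phase Stefan problem}\label{sec:main}

\subsection{General data}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose first that $U$ is empty. Let $(E,\vartheta)$ solve \eqref{enthalpy} with $E_0=\theta_0+\chi_0$. Since $E_0\notin(0,1)$, Lemma~\ref{lem:mushy}(a) shows that $E-\vartheta\in\{0,1\}$ a.e. So $(\vartheta,E-\vartheta)$ is a continuous weak solution. Conversely, for any solution the functions $\chi\theta_-$ and $(1-\chi)\theta_+$ in \eqref{four} vanish initially, and hence at all times. This means that $\theta=\beta(\theta+\chi)$, and uniqueness follows from uniqueness for \eqref{enthalpy}.

Now let $U$ be nonempty. By Proposition~\ref{prop:start}, Theorem~\ref{thm:baire} applies. A dense $G_\delta$ subset of a nonempty complete metric space without isolated points is uncountable. So there are uncountably many solutions.

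Finally, take subsolutions $s_n\le1/n$. By \eqref{balance}, $\nu_n\to\eta_0$ weakly$^*$, and thus $E_{0,n}\to\theta_0+\chi_0$ weakly$^*$. We have $\theta_n=\vartheta_n$ for $t\ge1/n$. By Lemma~\ref{lem:weak}, $\theta_n$ converges locally uniformly for $t>0$ to the temperature of the enthalpy solution. Since solutions are dense in $X$, the same is true for a sequence of solutions.
\end{proof}

\subsection{A bounded body of supercooled water}\label{sec:bounded}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $U$ is bounded]
Take any of the solutions given by Theorem~\ref{thm:baire}, with the representative $\chi=\one_{\{\eta>0\}}$. Let $s_k$ be subsolutions that approximate it. Since $E_{0,k}\le1$ we have $\vartheta\le0$, and so $\theta=\vartheta-\eta\le0$.

\medskip

(i) The set $\{\chi=1\}$ is open, and $\theta=-\eta<0$ in it. If $\eta(x,t)>0$, there is a ball $B\Subset U$ centered at $x$ on which $s_k>t$ for all large $k$. In $B\times(0,t]$, the function $\eta_k$ is then at least the caloric function with initial value $\eta_0$ and zero lateral values. So $\eta>0$ in $B\times(0,t]$, and the sets $U_t$ are nonincreasing. By uniform convergence, $\eta$ is continuous up to $U\times\{0\}$, where it equals $\eta_0>0$. Hence $\bigcup_{t>0}U_t=U$.

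\medskip

(ii) Fix $R>0$, and test \eqref{chi-formula} with a function in $C_c^\infty(\R^d)$ that equals $1$ on the bounded set $U\setminus U_R$. We find that $|U\setminus U_t|$ agrees, for a.e.\ $t<R$, with a continuous function on $[0,R]$ that vanishes at $0$. Being monotone, it agrees with that function for all $t\in(0,R)$.

\medskip

(iii) Suppose that a component $K$ of the closed set $\R^d\setminus U_t$ is contained in $U$. Then $K$ is compact by (ii). A compact component of a closed subset of $\R^d$ has arbitrarily small compact, relatively open neighborhoods in that subset. So there is an open set $N$ with $K\subset N\Subset U$ and $\partial N\subset U_t$.

Let $t_0\in(0,t]$ be the first time at which $\eta$ has a zero in $\overline N$. By (i), this zero lies in $N$. But $\eta$ is positive and caloric in $N\times(0,t_0)$, and continuous up to time $t_0$. By Harnack's inequality it is positive in $N\times\{t_0\}$, a contradiction.
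\end{proof}

\subsection{A crystal in an infinite melt}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\R^d\setminus U$ is bounded]
We need fronts that move outward with finite speed. Fix $y_0\notin U$. We replace condition (i) of Definition~\ref{def:front} by the requirement that $s$ be a constant multiple of $|x-y_0|$ for large $|x|$. Lemmas~\ref{lem:front}, \ref{lem:ball} and \ref{lem:sub} and all of Section~\ref{sec:droplets} hold with the same proofs, which use only local arguments and the maximum principle for bounded functions. Since $E_0\le1$, we may now use Lemma~\ref{lem:speed} with $a=1-\nu$. As $A\le M_0t$, it shows that
\begin{equation}\label{T-lower}
\nu\le1-a_0\ \hbox{ in }B_r(x)\subset U\quad\Longrightarrow\quad T(x)\ge\frac{a_0r^2}{2dM_0}.
\end{equation}

We first find a subsolution. The function $\rho_*$ of \eqref{rho-star} now vanishes for large $|x|$. Let $\rho>0$ be a strictly subharmonic Morse perturbation of $|x-y_0|^{-d}+\rho_*$, which equals $|x-y_0|^{-d}$ for large $|x|$ and tends to infinity at $\partial U$. Choose a smooth $F>0$ with $F'<0$, such that $F(\xi)=\xi^{-1/d}$ for small $\xi$. For large $\xi$ choose it as in Step 2 of Proposition~\ref{prop:start}, so that $F(\rho)$ extends by zero to a $C^2$ function on $\R^d$ with bounded Hessian.

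Let $s_0:=\delta F(\rho)$. For small $\delta>0$, \eqref{small-kappa} shows that the density of $s_0$ is at most $1-a_0$, with $a_0>0$ independent of $\delta$. Taylor's formula gives $s_0\le C\delta\dist(x,\R^d\setminus U)^2$. So by \eqref{T-lower}, $s_0$ is a subsolution once $\delta$ is small.

We define $X_0$ using only those subsolutions $s$ that equal $s_0$ outside a compact subset of $U$ and satisfy
\[
\inf(s-s_0)>-1,\qquad\limsup_{|x|\to\infty}\nu(x)<1 .
\]
By Proposition~\ref{prop:droplets}(i) and (ii), the fronts $s_n$ in Proposition~\ref{prop:perturb} keep these properties for large $n$. In the proof of that proposition the set $K$ is now unbounded. However, $\nu_n\le\nu$ outside $O$. So \eqref{T-lower} gives $c>0$ and $R>0$, independent of $n$, such that $T_n\ge c|x|^2>s_n$ for $|x|\ge R$. It is therefore enough to cover $K\cap\overline{B_R}$ by the balls $B^i$, and the rest of that proof is unchanged.

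Theorem~\ref{thm:baire} now follows as before. Each approximating front exceeds $s_0-1$, so the comparison argument in Section~\ref{sec:bounded}(i) shows that $\eta>0$ where $t<s_0(x)-1$. Hence $U\setminus U_t$ lies in the bounded set $\{s_0\le t+1\}$. The proofs of (i)--(iii) in Section~\ref{sec:bounded} then apply word for word.
\end{proof}

\section{Non-existence at the threshold}\label{sec:nonexistence}

We finish by showing that subcriticality cannot be weakened, even to $\sup_U|\theta_0|\le1$. The argument is the usual heat balance, but it applies here to solutions that are not assumed to be monotone or one-phase.

\begin{proposition}\label{prop:sharp}
Let $d\ge2$, let $U$ be a nonempty bounded open set, and let $\chi_0=\one_U$ and $\theta_0=-M\one_U$ with $M>0$. Then \eqref{St} has a global continuous weak solution if and only if $M<1$.
\end{proposition}

\begin{proof}
If $M<1$, apply Theorem~\ref{thm:A}. Suppose that $M\ge1$ and that $(\theta,\chi)$ is a solution. Of the four functions in \eqref{four}, only $\eta:=\chi\theta_-$ has a nonzero initial value. So $\theta=-\eta$, we have $\chi=1$ on $\{\eta>0\}$, and $\eta\le Me^{t\Delta}\one_U$. Testing \eqref{chi-formula} with cutoff functions that increase to $1$, we obtain
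\[
\int_{\R^d}(\chi-\eta)(x,t)\,dx=(1-M)|U|\le0\quad\hbox{for a.e. }t .
\]
Whenever $\eta(\cdot,t)<1$, the integrand is nonnegative, and it is positive where $\eta>0$. This is the case for all large $t$, which rules out $M>1$. If $M=1$ it is the case for all $t>0$, and then $\eta\equiv0$. This contradicts the initial condition (b).
\end{proof}

\begin{thebibliography}{CKMu26}
\bibitem[Luc90]{Luc90} S. Luckhaus, \emph{Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature}, European J. Appl. Math. 1 (1990).
\end{thebibliography}

\end{document}
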